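\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\Ko}{\mathcal{K}_0^n}
\newcommand{\Kp}{\mathcal{K}_+^2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lower Semicontinuous Valuations]{On Lower Semicontinuous Valuations and $L_p$ Affine Surface Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All lower semicontinuous $\SL(n)$ invariant valuations on the convex bodies of class $C^2_+$ that contain the origin in their interiors are classified. Up to an additive constant, they are the integrals of convex functions of the centro-affine curvature. As a result, $L_p$ affine surface area is characterized for negative $p$, and two conjectures of Ludwig are established on this class of bodies. On arbitrary convex bodies both conjectures are shown to fail when $n\ge4$, even for valuations that are finite on all bodies of class $C^2_+$. The proof of the classification makes no use of polytopes.
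\end{abstract}

\maketitle

\section{Introduction}

Lutwak's $L_p$ affine surface area \cite{Lut} is one of the basic invariants of affine convex geometry. Let $n\ge2$, and let $\Ko$ be the set of convex bodies in $\R^n$ that contain the origin in their interiors. For $K\in\Ko$, with support function $h_K$ and generalized curvature function $F_K$, put
\[
t_K=h_K^{n+1}F_K,\qquad d\mu_K^*=h_K^{-n}\,du\qquad\text{on }\Sp .
\]
Thus $t_K$ is the reciprocal of the centro-affine curvature, and $\mu_K^*$ is the cone measure of the polar body $K^*$. For $p>0$,
\begin{equation}\label{eq_p}
\Omega_p(K)=\int_{\Sp}t_K^{\frac{n}{n+p}}\,d\mu_K^* .
\end{equation}
Equivalent representations were given by Lutwak \cite{Lut}, Hug \cite{Hug} and Zhao \cite{Zhao}. Those of Lutwak and Zhao are infima of integrals against area or curvature measures, and they explain why $\Omega_p$ is upper semicontinuous.

A functional $\Psi$ on a class of convex bodies is a \emph{valuation} if
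\[
\Psi(K)+\Psi(L)=\Psi(K\cup L)+\Psi(K\cap L)
\]
whenever all four bodies belong to the class. Ludwig \& Reitzner \cite{LR1,LR2} characterized $\Omega_p$, for $p>0$, as an upper semicontinuous, homogeneous, $\SL(n)$ invariant valuation. Haberl \& Parapatits \cite{HP} completed the classification of real-valued upper semicontinuous $\SL(n)$ invariant valuations on $\Ko$. For a recent analogue on convex functions, see Ba\^eta \cite{Ba}.

Negative values of $p$ were studied by Meyer \& Werner \cite{MW}, Sch\"utt \& Werner \cite{SW}, and Werner \& Ye \cite{WY}. They belong to a larger family, due to Ludwig \cite{Lud}, which we write in the form of an $f$-divergence (cf.\ Werner \cite{We}).

\begin{definition}
For a convex function $f:(0,\infty)\to\R$ and $K\in\Ko$, let
\begin{equation}\label{eq_f}
\Omega_f(K)=\int_{\Sp}f(t_K)\,d\mu_K^*+f'(\infty)\int_{\Sp}h_K\,dS_K^s .
\end{equation}
Here $S_K^s$ is the singular part of the surface area measure $S_K$, $f(0)=f(0+)$, $f'(\infty)=\lim_{t\to\infty}f(t)/t$, and $\infty\cdot0=0$. For $p<0$, $p\ne-n$, the functional $\Omega_p$ is $\Omega_f$ with $f(t)=t^{n/(n+p)}$.
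\end{definition}

In this notation (see Section \ref{sec_pre}), the two conjectures at the end of \cite{Lud} read as follows.
\begin{enumerate}
\item[(I)] Every lower semicontinuous $\SL(n)$ invariant valuation $\Psi:\Ko\to(-\infty,\infty]$ has the form $c+\Omega_f$.
\item[(II)] If, in addition, $\Psi$ is homogeneous of degree $q$ with $|q|>n$, then $\Psi=a\Omega_p$, where $a\ge0$ and $p=n(n-q)/(n+q)$.
\end{enumerate}
The classifications quoted above start from the values of the valuation on polytopes. That starting point is lost here, since $\Omega_p$ is infinite on every polytope when $p<0$.

Let $\Kp$ consist of the bodies in $\Ko$ with $C^2$ boundary and positive Gauss curvature. Each $\Omega_f$ is finite on $\Kp$. Some finiteness assumption is needed in (I) and (II), as $\Psi\equiv\infty$ shows. The main result of this paper is that finiteness on $\Kp$ forces the conjectured formula there. The valuation need not even be defined on any other body.

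\begin{theorem}\label{thm_main}
A functional $\Psi:\Kp\to\R$ is an $\SL(n)$ invariant valuation that is lower semicontinuous in the Hausdorff metric if and only if there are $c\in\R$ and a convex function $f:(0,\infty)\to\R$ such that
\begin{equation}\label{eq_main}
\Psi(K)=c+\int_{\Sp}f(t_K)\,d\mu_K^*\qquad\text{for all }K\in\Kp .
\end{equation}
The pair $(c,f)$ is unique.
\end{theorem}

\begin{cor}\label{cor_p}
Let $q\ne-n$ and $p=n(n-q)/(n+q)$. Every lower semicontinuous $\SL(n)$ invariant valuation $\Psi:\Kp\to\R$ that is homogeneous of degree $q$ equals $c+a\Omega_p$, with $\Omega_p$ as in \eqref{eq_p}. Here $c=0$ unless $q=0$, and $a\ge0$ if $|q|>n$, while $a\le0$ if $|q|<n$.
\end{cor}

On $\Kp$ we use the notation $\Omega_f$ for every continuous $f$. The method also identifies these functionals.

\begin{theorem}\label{thm_C2}
A functional $\Psi:\Kp\to\R$ is an $\SL(n)$ invariant valuation that is continuous in the $C^2$ topology if and only if \eqref{eq_main} holds with a continuous function $f$.
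\end{theorem}

The remaining two theorems concern the rest of $\Ko$. Call $f$ \emph{moderate} if $f_\sharp(t)=1+t+|f(t)|$ satisfies $f_\sharp(2t)+f_\sharp(t/2)\le Cf_\sharp(t)$. All multiples of powers of $t$ are moderate.

\begin{theorem}\label{thm_ext}
Let $\Psi:\Ko\to(-\infty,\infty]$ be a lower semicontinuous $\SL(n)$ invariant valuation that is finite on $\Kp$, and let $(c,f)$ be given by Theorem \ref{thm_main}. Suppose that $f$ is moderate, as is the case when $\Psi$ is homogeneous. Then $\Psi\le c+\Omega_f$ on $\Ko$. Equality holds at $K$ if and only if there are $K_j\in\Kp$ with $K_j\to K$ and $\Psi(K_j)\to\Psi(K)$.
\end{theorem}

In particular, for $p<0$, $p\ne -n$, the functional $\Omega_p$ is the largest such valuation with its degree of homogeneity and its value on the unit ball. The inequality in Theorem \ref{thm_ext} can be strict.

\begin{theorem}\label{thm_ex}
Let $n\ge4$ and $-n<p\le-n/(n-2)$. There is a homogeneous, lower semicontinuous, $\SL(n)$ invariant valuation $\Psi:\Ko\to[0,\infty]$ that agrees with $\Omega_p$ wherever $\Omega_p$ is finite, but vanishes on some polytope. Hence {\rm(I)} and {\rm(II)} fail on $\Ko$, even for valuations that are finite on $\Kp$.
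\end{theorem}

It is not decided here whether such examples exist for the other values of $n$ and $p$, or whether strict inequality can occur at a body with $\Omega_f(K)<\infty$.

The proof of Theorem \ref{thm_main} has three parts. In Section \ref{sec_local}, a change of the boundary in a region of diameter $\rho$ is shown to change $\Psi$ by $O(\rho^{n-1})$. The device of placing many copies of one piece on a ball is borrowed from \cite{LR1,LR2}. In Sections \ref{sec_smooth} and \ref{sec_var}, $\Psi$ is made differentiable by averaging it over random bodies in an $\SL(n)$ equivariant way. The first variation of the average is nearly a differential operator of order four, and the classical Helmholtz symmetry condition (see \cite{Ol}) determines that operator. In Section \ref{sec_class}, the averaging is removed.

\section{Preliminaries}\label{sec_pre}

Our general reference is Schneider \cite{Sch}. Write $d=n-1$, and let $B^n$ be the unit ball and $\omega_n$ its volume. The closed spherical cap with center $u$ and radius $\rho$ is $B(u,\rho)$. The gauge function of $K$ is $g_K=h_{K^*}$. Support functions, gauge functions and their increments are identified with their restrictions to $\Sp$.

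The gauge functions of the bodies in $\Kp$ form an open convex subset $\G$ of $C^2(\Sp)$. We write $\Psi(g_K)$ for $\Psi(K)$ and $\|\cdot\|$ for the $C^2$ norm. The resulting $C^2$ topology on $\Kp$ is the same as that given by support functions. A body in $\Kp$ with $C^\infty$ boundary is called \emph{smooth}. A \emph{compact family} is a set of smooth bodies whose support functions form a compact subset of $C^\infty(\Sp)$.

The group $\SL(n)$ acts transitively on $\{(x,y)\in\R^n\times\R^n:\langle x,y\rangle=1\}$ by $(x,y)\mapsto(Tx,T^{-t}y)$. The function $t_K$ and the measure $\mu_K^*$ are $\SL(n)$ equivariant. Hence, for continuous $f$, the functional $\Omega_f$ on $\Kp$ is $\SL(n)$ invariant and $C^2$ continuous. It is a valuation, because the support functions of $K\cup L$ and $K\cap L$ are $\max(h_K,h_L)$ and $\min(h_K,h_L)$, and the $2$-jets of two $C^2$ functions agree almost everywhere on the set where the functions agree. For convex $f$, \eqref{eq_f} is a sublinear function of the pair of measures $(\mu_K^*,h_KS_K)$, which depends weakly continuously on $K$. So $\Omega_f$ is lower semicontinuous on $\Ko$ (see \cite{GS,Lud}). This proves the ``if'' parts of Theorems \ref{thm_main} and \ref{thm_C2}.

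For $\varrho>0$,
\begin{equation}\label{eq_ball}
\Omega_f(\varrho B^n)=n\omega_n\varrho^{-n}f(\varrho^{2n}).
\end{equation}
The functional $\Omega_n$ corresponds to $f(t)=\sqrt t$. It equals $n\omega_n$ on centered balls. By the H\"older and Blaschke--Santal\'o inequalities, it is smaller on every origin-symmetric body that is not an ellipsoid. If $c+\Omega_f=0$ on $\Kp$, then \eqref{eq_ball} gives $f(t)=-c\sqrt t/(n\omega_n)$, and therefore $c=0$ and $f=0$. This is the uniqueness in Theorem \ref{thm_main}.

Ludwig states (I) in terms of a constant, the volumes of $K$ and $K^*$, and three kinds of curvature integrals. After the change of variables between $\partial K$ and $\Sp$ (see \cite{Hug,Lud,Zhao}), her list corresponds to
\[
f(t)=c_1t+c_2+t\psi_1(1/t)+\psi_2(t)-t\phi(1/t).
\]
Here $\psi_i$ is convex with $\psi_i(0+)=\infty$ and $\psi_i(\infty)=0$, and $\phi$ is concave with $\phi(0+)=0$ and $\phi(t)=o(t)$ at infinity. We allow these functions to be nonnegative rather than positive, and allow terms to be omitted. Then every convex $f$ occurs. Indeed, up to an affine function,
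\[
f(t)=\int_{(0,1]}(s-t)_+\,df'(s)+\int_{(1,\infty)}(t-s)_+\,df'(s).
\]
The first integral has the form $\psi_2(t)$ if it is unbounded, and the second has the form $t\psi_1(1/t)$ if it is superlinear. Otherwise the integral in question differs by an affine function from $-\int\min(s,t)\,df'(s)$, which has the form $-t\phi(1/t)$.

We shall use the solution of the Minkowski problem in the following form \cite{CY,Sch}.
\begin{enumerate}
\item[(M)] Let $K\in\Ko$, and let $F_j>0$ be $C^\infty$ functions with $\int uF_j\,du=0$ and $F_j\,du\to S_K$ weakly. Then, for large $j$, there are smooth bodies $K_j$ with $F_{K_j}=F_j$ and $K_j\to K$.
\end{enumerate}

Finally, let $K$ be smooth and $h=h_K$. Hilbert's operator
\[
L\varphi=\tr\big[(\nabla^2h+hI)^{-1}(\nabla^2(h\varphi)+h\varphi I)\big]-(n-1)\varphi
\]
annihilates constants. By the symmetry of mixed volumes, it is symmetric with respect to $t_K\,d\mu_K^*$. The derivatives of $t_K$ and $\mu_K^*$ in the direction $h\varphi$ are $t_K(L\varphi+2n\varphi)$ and $-n\varphi\mu_K^*$. Denoting derivatives with respect to the support function by $\partial$, we obtain for $f\in C^\infty$, with $t=t_K$,
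\begin{equation}\label{eq_M}
\partial\Omega_f(K)[h\varphi]=\int M_K^f\,\varphi\,d\mu_K^*,\qquad M_K^f=t\,L\big(f'(t)\big)+2n\,tf'(t)-nf(t).
\end{equation}

\section{Local Properties of Invariant Valuations}\label{sec_local}

\begin{lemma}\label{lem_loc}
Let $\Psi:\Kp\to\R$ be a valuation. Suppose that $a,a'\in C^2(\Sp)$ have disjoint supports and that $g,g+a,g+a'\in\G$. Then $g+a+a'\in\G$ and
\[
\Psi(g+a+a')-\Psi(g+a')=\Psi(g+a)-\Psi(g).
\]
\end{lemma}

\begin{proof}
Membership in $\G$ is a local condition. If $a,a'\ge0$, the minimum and maximum of $g+a$ and $g+a'$ are $g$ and $g+a+a'$, and the identity is the valuation property. After a relabeling of the four functions, this covers the case where each of $a,a'$ has constant sign.

In general, choose smooth $\chi,\chi'\ge0$ with disjoint supports such that $a+\chi\ge0$ and $a'+\chi'\ge0$, and such that their supports contain those of $a$ and $a'$. Join $0$ to $a$ by alternating steps $(a+\chi)/m$ and $-\chi/m$, and join $0$ to $a'$ likewise. The compact set $g+[0,1]a+[0,1]a'$ lies in the open set $\G$. So for large $m$ the resulting grid lies in $\G$. Now add the identities for its cells.
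\end{proof}

Thus $\Psi(g+a)-\Psi(g)$ depends only on $a$ and on the values of $g$ near the support of $a$.

The following procedure will be called \emph{subdivision at scale $\rho$}. Take a smooth partition of unity $\chi_1,\dots,\chi_m$, with $m\le C\rho^{-d}$, subordinate to caps of radius $\rho$. Join $g\in\G$ to $g'$ by the functions $g+(\chi_1+\dots+\chi_j)(g'-g)$, $0\le j\le m$. Consecutive ones differ only in a cap of radius $\rho$. For fixed $\rho$, they all tend to $g$ as $g'\to g$ in $C^2$.

\begin{lemma}\label{lem_copy}
Let $g_0\in\G$ and $u_0\in\Sp$. There are a centered ball with gauge function $b$ and constants $c_0,C>0$ such that, for every small $\varepsilon>0$, the following holds with some $\delta>0$.

Suppose that $g,g'$ are within $\delta$ of $g_0$ in $C^2$, and that $g-g'$ is supported in $B(u,\rho)$, where $|u-u_0|\le\delta$ and $\rho\le\delta$. Let $\|\gamma-b\|\le\varepsilon$. Then there are $G,G'\in\G$ and an integer $m\ge c_0\rho^{-d}$ such that
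\[
\|G-b\|+\|G'-b\|\le C\varepsilon,\qquad \sup|G-\gamma|\le C\rho^2,
\]
and every $\SL(n)$ invariant valuation $\Phi:\Kp\to\R$ satisfies
\[
\Phi(G)-\Phi(G')=m\big(\Phi(g)-\Phi(g')\big).
\]
\end{lemma}

\begin{proof}
The positive definite matrix $\frac12D^2(g_0^2)(u_0)$ defines a centered ellipsoid whose gauge function has the same $2$-jet as $g_0$ at $u_0$. After applying a fixed element of $\SL(n)$, which changes $\rho$ and $\delta$ by bounded factors, we may assume that this ellipsoid is a ball. Let $b$ be its gauge function. For small $\delta$, both $g$ and $g'$ are within $\varepsilon$ of $b$ in $C^2(B(u,10\rho))$.

Let $v\in\Sp$. By transitivity, there is $T_v\in\SL(n)$, within $O(\varepsilon)$ of a rotation, that takes $(v/\gamma(v),\nabla\gamma(v))$ to $(u/g(u),\nabla g(u))$. The function $g\circ T_v-\gamma$ vanishes at $v$ together with its gradient, and its norm in $C^2(B(v,4\rho))$ is $O(\varepsilon)$. Let $\chi_v$ be a standard cutoff function equal to $1$ on $B(v,3\rho)$ and supported in $B(v,4\rho)$. Put
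\[
G=\gamma+\sum_v\chi_v\,(g\circ T_v-\gamma),\qquad G'=G+\sum_v(g'-g)\circ T_v,
\]
where $v$ runs through a maximal $10\rho$-separated set, with $m$ elements. The estimates follow from Taylor's formula, and they imply that $G,G'\in\G$. The function $(g'-g)\circ T_v$ is supported in $B(v,2\rho)$, and $G=g\circ T_v$ on $B(v,3\rho)$. By Lemma \ref{lem_loc} and invariance, adding it changes $\Phi$ by $\Phi(g')-\Phi(g)$.
\end{proof}

Call $\Psi:\Kp\to\R$ \emph{admissible} if it is an $\SL(n)$ invariant valuation that is lower semicontinuous in the $C^2$ topology. The valuations in Theorems \ref{thm_main} and \ref{thm_C2} are admissible.

\begin{lemma}\label{lem_bound}
Let $\Psi$ be admissible and let $\mathcal C\subset\G$ be compact. Then $\Psi$ is bounded on a neighborhood of $\mathcal C$. Moreover, there are $\delta,C>0$ such that
\begin{equation}\label{eq_bound}
|\Psi(g)-\Psi(g')|\le C\rho^d
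\end{equation}
whenever $g,g'$ are within $\delta$ of the same member of $\mathcal C$ and $g-g'$ is supported in a cap of radius $\rho\le\delta$.
\end{lemma}

\begin{proof}
We first show that $\Psi$ is bounded near the gauge function $b$ of a centered ball. Assume that $\Psi(b)=0$, so that $\Psi\ge-1$ near $b$. Suppose that $\Psi$ is unbounded above in every neighborhood of $b$, and fix $\rho$. Subdivision gives $g_k,g_k'\to b$ that differ only in a cap of radius $\rho$ and satisfy $\Psi(g_k')-\Psi(g_k)\to\infty$. By Lemma \ref{lem_loc}, we may multiply $g_k-b$ and $g_k'-b$ by a cutoff function supported in the doubled cap without changing this difference. Hence there are functions $a$, arbitrarily small in $C^2$ and supported in caps of radius $2\rho$, with $\Psi(b+a)\ge1$.

Choose disjoint caps that converge to a point lying in none of them. Using rotations, place such a function $a_j$ in the $j$th cap, with $\sum\|a_j\|$ small. By Lemma \ref{lem_loc},
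\[
\Psi\Big(b+\sum_ja_j\Big)=\sum_{j\le m}\Psi(b+a_j)+\Psi\Big(b+\sum_{j>m}a_j\Big)\ge m-1
\]
for every $m$. This contradicts the finiteness of $\Psi$.

Now \eqref{eq_bound} follows from Lemma \ref{lem_copy} with $\gamma=b$ and the compactness of $\mathcal C\times\Sp$. Boundedness near each member of $\mathcal C$ follows from \eqref{eq_bound} by subdivision at a fixed scale.
\end{proof}

\section{Smoothing by Random Convex Bodies}\label{sec_smooth}

In this section and the next, $\Psi$ is admissible and $r\to0+$. Put $N=(\log(1/r))^3$ and $\theta(s)=s_+^4$. Fix a nonzero $C^\infty$ function $\beta\ge0$ supported in $(0,1)$. To a finite configuration $\eta$ of points of $\R^n$, associate
\[
W_\eta(x)=\frac1N\sum_{y\in\eta}\theta\Big(\frac{\langle x,y\rangle-1}{r^2}\Big),\qquad Z(\eta)=\{x:W_\eta(x)\le1\}.
\]
Let $\eta_K$ be the Poisson process on $\R^n$ with intensity
\[
\lambda_K(y)=Nr^{-d-2}\,\beta\Big(\frac{h_K(y)-1}{r^2}\Big).
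\]
It is supported in the shell $Y_K=\{1\le h_K\le1+r^2\}$. We write $O(r^\infty)$ for a quantity that is $O(r^j)$ for every $j$.

\begin{lemma}\label{lem_good}
Fix $k$, and let $K$ range over a compact family. Outside an event of probability $O(r^\infty)$, the following holds for every configuration $\eta$ obtained by adding at most $k$ points of $Y_K$ to $\eta_K$:
\[
Z(\eta)\in\Kp,\qquad \|g_{Z(\eta)}-g_K\|=o(1),\qquad\sup|g_{Z(\eta)}-g_K|=O(r^2).
\]
The estimates are uniform in $K$.
\end{lemma}

\begin{proof}
Write $x=(1+r^2\tau)\xi$ and $y=(1+r^2\sigma)\zeta$, where $\xi\in\partial K$, $\zeta\in\partial K^*$, $0\le\sigma\le1$ and $-1\le\tau\le\tau_0$. The constant $\tau_0$ is chosen below. Then
\[
\frac{\langle x,y\rangle-1}{r^2}=\tau+\sigma+r^2\tau\sigma-(1+r^2\tau)(1+r^2\sigma)\frac{1-\langle\xi,\zeta\rangle}{r^2}.
\]
The smooth function $1-\langle\xi,\zeta\rangle$ is comparable to $|\zeta-\nabla g_K(\xi)|^2$. So $y$ contributes to $W_\eta(x)$ only if $\zeta$ is within $O(r)$ of $\nabla g_K(\xi)$. In the integral for $\E W_{\eta_K}(x)$, use local coordinates $rz$, $z\in\R^d$, centered at this point. The argument of $\theta$ becomes smooth in all variables up to $r=0$. Consequently, in $C^2$ with respect to $(\tau,\xi)$,
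\[
\E W_{\eta_K}\to a_K(\xi)\Theta(\tau),\qquad\Theta(\tau)=\iint\theta(\tau+\sigma-|z|^2)\beta(\sigma)\,dz\,d\sigma,
\]
where $a_K>0$ is smooth. Note that $\Theta(-1)=0$, $\Theta(\infty)=\infty$, and $\Theta'>0$ where $\Theta>0$. Choose $\tau_0$ with $a_K\Theta(\tau_0)>2$.

Apply $r^j\partial_\tau^i\nabla_\xi^j$, with $i+j\le3$, to a summand of $W_\eta$. The result is $O(1/N)$, and at a given $x$ it vanishes outside a set of points $y$ of total intensity $O(N)$. Put $\varepsilon=N^{-1/6}$. By Bernstein's inequality for Poisson sums,
\begin{equation}\label{eq_conc}
\big|\partial_\tau^i\nabla_\xi^j(W_{\eta_K}-\E W_{\eta_K})\big|\le C\varepsilon r^{-j}\qquad(i+j\le2)
\end{equation}
at a given $(\tau,\xi)$, except with probability $O(e^{-cN\varepsilon^2})=O(r^\infty)$. Outside another such event, $\eta_K$ has at most $r^{-d-1}$ points, so the third derivatives are bounded by a power of $1/r$. A union bound over a net of polynomial size therefore gives \eqref{eq_conc} everywhere. Adding $k$ points only changes $C$.

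It follows that $\partial Z(\eta)$ is a graph $\tau=\tau(\xi)$, along which $\partial_\tau W_\eta\ge c>0$. Implicit differentiation gives $\nabla\tau=O(\varepsilon/r)$ and $\nabla^2\tau=O(\varepsilon/r^2)$. Thus $r^2\tau$ is $O(r^2)$ uniformly and $O(\varepsilon)$ in $C^2$.
\end{proof}

Let $X(\eta)=\Psi(Z(\eta))$ if $Z(\eta)\in\Kp$ and $|\Psi(Z(\eta))|\le1/r$, and let $X(\eta)=0$ otherwise. This function is measurable, because by the Lusin--Souslin theorem Borel subsets of $\G$ correspond to Borel subsets of $\Ko$. Define
\[
\Psi_r(K)=\E X(\eta_K).
\]
Lemmas \ref{lem_bound} and \ref{lem_good} give the following.

\begin{cor}\label{cor_between}
Uniformly on compact families, $\Psi_r(K)$ lies, up to $o(1)$, between the infimum and the supremum of $\Psi$ on a $C^2$ neighborhood of $K$ of radius $o(1)$. In particular, $\Psi_r(K)=O(1)$.
\end{cor}

Let $D_yX(\eta)=X(\eta+\delta_y)-X(\eta)$. The mean of a bounded function $X$ of a Poisson process with intensity $\lambda\in L^1$ is $e^{-\int\lambda}\sum_m\frac1{m!}\int X\,\lambda^{\otimes m}$. This is a smooth function of $\lambda$, and its $l$th derivative has kernel $\E D_{y_1}\cdots D_{y_l}X$; see \cite[Chapter 19]{LP}. Hence $\Psi_r$ is a smooth function of $h=h_K\in C(\Sp)$, and
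\begin{gather}
\partial\Psi_r(K)[h\varphi]=\int_{\Sp}e_K\,\varphi\,d\mu_K^*,\notag\\
e_K(u)=Nr^{-d-4}h(u)^{n+1}\int_0^\infty\E D_{\varrho u}X(\eta_K)\;\beta'\Big(\frac{\varrho h(u)-1}{r^2}\Big)\varrho^n\,d\varrho.\label{eq_e}
\end{gather}
For $T\in\SL(n)$, the process $\eta_{TK}$ has the law of $T^{-t}\eta_K$, and $Z(T^{-t}\eta)=TZ(\eta)$. So the construction is exactly invariant:
\begin{equation}\label{eq_inv}
e_{TK}\big(T^{-t}u/|T^{-t}u|\big)=e_K(u).
\end{equation}

\begin{lemma}\label{lem_key}
Let $K$ range over a compact family. There is $\Lambda>0$ such that, for each $k\ge0$ and all $w_1,\dots,w_k\in C(\Sp)$,
\[
\big|\partial^ke_K(u)[w_1,\dots,w_k]\big|\le C_kN^{k+1}r^{-2}\prod_{i=1}^k[w_i]_u,
\]
where $[w]_u=r^{-2}\sup_{B(u,\Lambda r)}|w|+r^{10}\sup_{\Sp}|w|$.
\end{lemma}

\begin{proof}
Work first on the good event of Lemma \ref{lem_good}, with $k+1$ added points. There $X=\Psi\circ Z$. Adding $y\in Y_K$ changes $Z$ only inside $\{x\in(1+Cr^2)K:\langle x,y\rangle\ge1\}$. This set lies within $O(r)$ of the point of $\partial K$ with normal $y/|y|$. By \eqref{eq_bound}, $D_yX=O(r^d)$.

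If the directions of $y$ and $y'$ are more than $\Lambda r$ apart, the two sets are disjoint. Then $Z(\eta+\delta_y)$ and $Z(\eta+\delta_{y'})$ have union $Z(\eta)$ and intersection $Z(\eta+\delta_y+\delta_{y'})$. The valuation property gives $D_yD_{y'}X=0$.

Therefore, for $l\le k$ and $\varrho u,y_1,\dots,y_l\in Y_K$, the kernel $\E D_{\varrho u}D_{y_1}\cdots D_{y_l}X$ is $O(r^d)$. It is $O(r^\infty)$ unless the directions of all the $y_i$ lie in $B(u,\Lambda r)$.

Now differentiate \eqref{eq_e}. Each direction $w_i$ produces a factor $O(r^{-2}|w_i|)$, evaluated at $u$ or at the direction of some $y_j$. The part of $Y_K$ over $B(u,\Lambda r)$ has volume $O(r^{d+2})$, so each integration in $y_j$ against $Nr^{-d-2}$ gives $O(N)$. The variable $\varrho$ ranges over an interval of length $O(r^2)$. The remaining factor is $Nr^{-d-4}\cdot r^2\cdot r^d=Nr^{-2}$. The $O(r^\infty)$ contributions are absorbed by the second term of $[w_i]_u$.
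\end{proof}

\section{The First Variation of $\Psi_r$}\label{sec_var}

Let $K$ be smooth and $u\in\Sp$. Write $u_*=(0,\dots,0,1)$, and let $h_s$ be the support function of the centered ellipsoid with $h_s(v,1)=\sqrt{1+s|v|^2}$ for $v\in\R^d$. The stabilizer of the pair $(u_*,u_*)$ in $\SL(n)$ is $\SL(d)$. Hence there is $T\in\SL(n)$, mapping $u_*$ to a positive multiple of $u$, such that $\hat h=h_K\circ T$ has the \emph{normal form}
\begin{equation}\label{eq_normal}
\hat h(v,1)=h_s(v,1)+\Gamma(v)+Q(v)+O(|v|^5),\qquad s^d=t_K(u).
\end{equation}
Here $\Gamma$ and $Q$ are forms of degrees three and four. The map $T$ is unique up to $\SO(d)$, and locally it can be chosen as a smooth function of $u$ and the $2$-jet of $h_K$ at $u$.

A \emph{special operator} is an expression
\[
E_K(u)=a_0(s)+a_1(s)\Delta^2Q+A(s)[\Gamma]+B(s)[\Gamma,\Gamma],
\]
where $A$ is linear, $B$ is symmetric bilinear, both are $\SO(d)$ invariant, and all coefficients are smooth in $s>0$. It is a smooth nonlinear differential operator in $h_K$ of order at most four, and of order at most three if $a_1=0$.

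The operator $M^f$ in \eqref{eq_M} is special. Indeed, it is $\SL(n)$ invariant. In the normal form, $t=\hat h^{n+1}\det D_v^2\hat h$, and at $v=0$
\[
L(f'(t))=s^{-1}\big(f''(t)\Delta t+f'''(t)|\nabla t|^2\big),\qquad\nabla t=s^{d-1}\nabla\Delta\Gamma .
\]
Moreover, $\Delta t$ is the sum of $s^{d-1}\Delta^2Q$ and a quadratic form in $\Gamma$. In particular, the coefficient $a_1$ of $M^f$ is
\begin{equation}\label{eq_a1}
a_1(s)=s^{2d-2}f''(s^d).
\end{equation}

\begin{lemma}\label{lem_exp}
There are special operators $E=E^r$ whose coefficients, and each of their derivatives, are $O(r^{-3})$ locally uniformly in $s$, such that
\[
e_K=E_K+O(r^{1/2}),\qquad\partial e_K[w]=\partial E_K[w]+O\big(r^{1/2}\|w\|_{C^5}\big)
\]
uniformly on $\Sp$ and on compact families.
\end{lemma}

\begin{proof}
Write $e(h)$ for the value of \eqref{eq_e} at $u_*$, and $[w]$ for $[w]_{u_*}$. By \eqref{eq_inv}, $e_K(u)=e(\hat h)$. Multiply $\Gamma$ and $Q$ by a fixed radial cutoff function in $v$ and extend them $1$-homogeneously, keeping their names. Then $z=\hat h-h_s$ equals $\Gamma+Q+R$, where
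\[
[z],\,[\Gamma]=O(r),\qquad[Q]=O(r^2),\qquad[R]=O(r^3).
\]
The support functions $h_s+\tau z$, $0\le\tau\le1$, stay in a compact family. Put
\[
E_K(u)=e(h_s)+\partial e(h_s)[Q]+\partial e(h_s)[\Gamma]+\tfrac12\partial^2e(h_s)[\Gamma,\Gamma].
\]
By \eqref{eq_inv}, each term is $\SO(d)$ invariant. An invariant linear functional of $Q$ is a multiple of $\Delta^2Q$, so $E$ is special. Since $[\partial_s^jh_s]=O(1)$ for $j\ge1$, Lemma \ref{lem_key} gives the bounds on the coefficients. By Taylor's formula,
\begin{multline*}
e_K(u)-E_K(u)=\partial e(h_s)[R]+\tfrac12\partial^2e(h_s)[z+\Gamma,Q+R]\\
+\tfrac12\int_0^1(1-\tau)^2\,\partial^3e(h_s+\tau z)[z,z,z]\,d\tau .
\end{multline*}
Each term is $O(N^4r)$ by Lemma \ref{lem_key}.

Now vary $h_K$ in a direction $w$ with $\|w\|_{C^5}\le1$, and let $T$ vary smoothly with it. The derivatives of $z,\Gamma,Q,R$ vanish at $u_*$ to the same orders as before, so they satisfy the same bounds. The derivatives of the base points $h_s$ and $h_s+\tau z$ are $O(|v|^2)$, so they contribute one more argument with $[\,\cdot\,]=O(1)$. Hence the derivative of the error is $O(N^5r)$.
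\end{proof}

\begin{prop}\label{prop_approx}
There are constants $c_r$ and functions $f_r\in C^\infty(0,\infty)$ such that, uniformly on compact families,
\[
\Psi_r(K)=c_r+\Omega_{f_r}(K)+O(r^{1/4}).
\]
\end{prop}

\begin{proof}
By \eqref{eq_a1}, there is $f_r$ with $f_r(1)=f_r'(1)=0$ for which the special operator $J=E^r-M^{f_r}$ has $a_1=0$. Denote its other coefficients by $a_0,A,B$. They and each of their derivatives are locally $O(r^{-3})$.

Let $K$ range over a compact family, let $h=h_K$, and put $P\varphi=\partial J_K[h\varphi]$. This is a linear differential operator of order at most three, whose coefficients are $O(r^{-3})$ in every $C^k$ norm. Let $P^*$ be its adjoint in $L^2(\mu_K^*)$.

\emph{Step 1: $P$ is almost symmetric.} The mixed derivative of $\Psi_r$ along $h\exp(\sigma\varphi+\tau\psi)$ at $\sigma=\tau=0$ is
\[
\int\big(\partial e_K[h\varphi]-ne_K\varphi\big)\psi\,d\mu_K^*.
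\]
So $\varphi\mapsto\partial e_K[h\varphi]$ is symmetric, and the same holds for $M^{f_r}$. Fix a smooth $\varphi$ and put $H=(P-P^*)\varphi$. By Lemma \ref{lem_exp},
\[
\Big|\int H\psi\,d\mu_K^*\Big|\le Cr^{1/2}\|\psi\|_{C^5}.
\]
Since every $C^k$ norm of $H$ is $O(r^{-3})$, Sobolev interpolation gives $\|H\|_{C^5}\le C_\varepsilon\|H\|_{L^2}^{1-\varepsilon}r^{-3\varepsilon}$ for all $\varepsilon\in(0,1)$. Taking $\psi=H$ and $\varepsilon$ small, we obtain
\begin{equation}\label{eq_sym}
\sup|(P-P^*)\varphi|=O(r^{1/3}),
\end{equation}
uniformly for $\varphi$ in bounded subsets of $C^\infty(\Sp)$.

\emph{Step 2: the third order terms.} Let $s$ range over a compact interval, and take $h=h_s+\Gamma$, where $\Gamma$ is a small cubic form, cut off as before. Let $h\varphi=\Gamma'$ be another such form. Then $\varphi$ has zero $2$-jet at $u_*$. Since the third order parts of $P$ and $P^*$ have opposite signs,
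\[
(P-P^*)\varphi(u_*)=2P\varphi(u_*)=2A(s)[\Gamma']+4B(s)[\Gamma,\Gamma'].
\]
By \eqref{eq_sym}, $A$ and $B$ are locally $O(r^{1/3})$. Interpolating with the bound $O(r^{-3})$ for their high derivatives, we see that each of their derivatives is locally $O(r^{1/4})$. Thus we may delete $A$ and $B$ from $J$, at the price of replacing $r^{1/3}$ by $r^{1/4}$ in \eqref{eq_sym}.

\emph{Step 3: the second order term.} Write $a_0(s)=a(t)$, where $t=s^d$. Now $P=a'(t)\,t\,(L+2n)$, and $tL$ is symmetric in $L^2(\mu_K^*)$. For $h=h_s+\Gamma$ and $\varphi(u_*)=0$, this gives
\[
(P-P^*)\varphi(u_*)=-2t\,s^{-1}a''(t)\langle\nabla t,\nabla\varphi\rangle .
\]
Choose $\Gamma$ with $\Delta\Gamma\ne0$, so that $\nabla t\ne0$ at $u_*$. It follows that $a''=O(r^{1/4})$ locally. So $a$ is an affine function of $t$ up to $O(r^{1/4})$.

By \eqref{eq_M}, the functions $1$ and $t$ give $M^f=-n$ and $M^f=nt$. After adding an affine function to $f_r$, we therefore have $e_K=M_K^{f_r}+O(r^{1/4})$ on compact families. Integration along the segment from $h_{B^n}$ to $h_K$ completes the proof.
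\end{proof}

\section{Characterization of $\Omega_f$ and $\Omega_p$}\label{sec_class}

Let $\Psi$ be admissible, and put $\tilde f_r(t)=f_r(t)+c_r\sqrt t/(n\omega_n)$. Proposition \ref{prop_approx} reads
\begin{equation}\label{eq_split}
\Psi_r(K)=\Omega_{\tilde f_r}(K)+c_r\Big(1-\frac{\Omega_n(K)}{n\omega_n}\Big)+o(1).
\end{equation}
Apply this to centered balls. By \eqref{eq_ball} and Corollary \ref{cor_between}, $\tilde f_r=O(1)$ locally uniformly. Then apply it to one smooth body with $\Omega_n(K)\ne n\omega_n$. We find that $c_r=O(1)$, and hence that $f_r=O(1)$ locally uniformly.

\begin{proof}[Proof of Theorem \ref{thm_C2}]
If $\Psi$ is $C^2$ continuous, then $\Psi_r\to\Psi$ uniformly on compact families. The same two applications of \eqref{eq_split} show that $\tilde f_r$ converges locally uniformly and that $c_r$ converges. This gives \eqref{eq_main} for smooth bodies, which are dense in $\Kp$.
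\end{proof}

From now on, lower semicontinuity refers to the Hausdorff metric.

\begin{lemma}\label{lem_relax}
Let $\Phi:\Kp\to\R$ be lower semicontinuous, let $f$ be continuous, and suppose that $\Phi\le\Omega_f$ on smooth bodies. Then the convex envelope $\check f$ of $f$ is finite, and $\Phi\le\Omega_{\check f}$ on $\Kp$.
\end{lemma}

\begin{proof}
Let $K\in\Kp$, and let $I\subset(0,\infty)$ be a compact interval containing the range of $t_K$ in its interior. Denote by $f_I$ the convex envelope of $f|_I$. Partition $\Sp$ into cells of diameter at most $1/j$. On a cell where $t_K$ has $\mu_K^*$-mean $\bar t$, choose a function $\tau_j$ with at most two values, both in $I$, such that $\tau_j$ has mean $\bar t$ and $f(\tau_j)$ has mean $f_I(\bar t)$. Then $h_K^{-n-1}\tau_j\,du\to S_K$ weakly, and $\int f(\tau_j)\,d\mu_K^*\to\int f_I(t_K)\,d\mu_K^*$.

Choose smooth $F_j$, with values in a fixed compact subset of $(0,\infty)$, such that $F_j-h_K^{-n-1}\tau_j\to0$ in $L^1$. After subtracting linear functions that tend to zero, we have $\int uF_j\,du=0$. For the bodies $K_j\to K$ given by (M), the functions $t_{K_j}$ stay in a compact subset of $(0,\infty)$, and $t_{K_j}-\tau_j\to0$ in $L^1$. Hence
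\[
\Phi(K)\le\lim_{j\to\infty}\Omega_f(K_j)=\int f_I(t_K)\,d\mu_K^* .
\]
Let $I$ increase to $(0,\infty)$. The case of centered balls shows that $\check f>-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\emph{Step 1: an upper bound.} For $0<\varepsilon\le1$, put
\[
\Psi^\varepsilon(K)=\frac1\varepsilon\int_0^\varepsilon\Psi(e^\sigma K)\,d\sigma,\qquad f_r^\varepsilon(t)=\frac1\varepsilon\int_0^\varepsilon e^{-n\sigma}f_r(e^{2n\sigma}t)\,d\sigma .
\]
By Fatou's lemma, $\Psi^\varepsilon$ is lower semicontinuous. For fixed $\varepsilon$, the functions $f_r^\varepsilon$ are locally bounded and locally Lipschitz, uniformly as $r\to0$. Along a subsequence, $f_r^\varepsilon\to f^\varepsilon$ locally uniformly and $c_r\to c^\varepsilon$. The limits are locally bounded independently of $\varepsilon$.

Let $\Psi^+$ be the upper semicontinuous envelope of $\Psi$ in the $C^2$ topology. For smooth $K$, Proposition \ref{prop_approx} and Corollary \ref{cor_between} give
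\begin{equation}\label{eq_sand}
\Psi^\varepsilon(K)\le c^\varepsilon+\Omega_{f^\varepsilon}(K)\le\sup_{0\le\sigma\le\varepsilon}\Psi^+(e^\sigma K).
\end{equation}
By Lemma \ref{lem_relax}, $\Psi^\varepsilon\le c^\varepsilon+\Omega_{\check f^\varepsilon}$ on $\Kp$. The convex functions $\check f^\varepsilon$ are locally uniformly bounded: from above by $f^\varepsilon$, and from below by this inequality on balls. Along a sequence $\varepsilon\to0$, they converge locally uniformly to a convex function $f$, and $c^\varepsilon\to c$. Since $\Psi\le\liminf\Psi^\varepsilon$,
\[
D:=c+\Omega_f-\Psi\ge0\qquad\text{on }\Kp .
\]

\emph{Step 2: equality on a dense set.} Since $\check f^\varepsilon\le f^\varepsilon$, \eqref{eq_sand} gives $c+\Omega_f\le\Psi^+$ on smooth bodies. Approximating by smooth bodies, we see that $D=0$ at every point of $C^2$ continuity of $\Psi$. By Baire's theorem, these points are dense in $\G$.

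\emph{Step 3: equality everywhere.} Suppose that $D(g_0)>0$, and let $\rho_k\to0$. Subdivide at scale $\rho_k$ between $g_0$ and a sufficiently close zero of $D$. This gives $g_k,g_k'\to g_0$, differing only in a cap $B(u_k,\rho_k)$, with
\[
D(g_k)-D(g_k')\ge c_1\rho_k^d
\]
for a constant $c_1>0$. We may assume that $u_k\to u_0$. Let $b$ and $c_0$ be as in Lemma \ref{lem_copy}. For small $\varepsilon$, choose $\gamma$ with $\|\gamma-b\|\le\varepsilon$ and $D(\gamma)=0$. For large $k$, the lemma gives $G_k,G_k'$ such that $G_k\to\gamma$ uniformly, $\|G_k-b\|\le C\varepsilon$, and
\[
D(G_k)\ge D(G_k)-D(G_k')\ge c_0c_1 .
\]
By lower semicontinuity,
\[
c+\Omega_f(\gamma)=\Psi(\gamma)\le\liminf_{k\to\infty}\Psi(G_k)\le c+\limsup_{k\to\infty}\Omega_f(G_k)-c_0c_1 .
\]
For small $\varepsilon$, this contradicts the $C^2$ continuity of $\Omega_f$ at $b$. Hence $D=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_p}]
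By uniqueness, $c=\varrho^qc$ and $\varrho^{-n}f(\varrho^{2n}t)=\varrho^qf(t)$ for all $\varrho>0$. So $f(t)=at^\alpha$ with $\alpha=(n+q)/(2n)=n/(n+p)$. Convexity means that $a\alpha(\alpha-1)\ge0$.
\end{proof}

If $\Psi$ is continuous on $\Ko$, then Theorem \ref{thm_main} applies to both $\Psi$ and $-\Psi$, so $f$ is affine. By density, this recovers the continuous case of the centro-affine Hadwiger theorem \cite{HP} without using polytopes.

\section{Arbitrary Convex Bodies}

\begin{proof}[Proof of Theorem \ref{thm_ext}]
Both $\Psi$ and $c+\Omega_f$ are lower semicontinuous, and they agree on $\Kp$. So it suffices to find, for each $K\in\Ko$ with $\Omega_f(K)<\infty$, smooth bodies $K_j\to K$ with $\limsup\Omega_f(K_j)\le\Omega_f(K)$.

Let $k_j(u,v)$ be the heat kernel of $\Sp$ at time $1/j$. Apply (M) to $F_j(u)=\int k_j(u,v)\,dS_K(v)$, and write $h_j=h_{K_j}$ and $\ell_j(u,v)=(h_j(u)/h_K(v))^{n+1}$. By Jensen's inequality,
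\[
f(t_{K_j}(u))\le\int k_j(u,v)\Big[f\big(\ell_j(u,v)t_K(v)\big)\,dv+f'(\infty)h_j(u)^{n+1}\,dS_K^s(v)\Big].
\]
The functions $\ell_j$ stay in a compact subset of $(0,\infty)$. Since $f$ is convex and moderate, $f(\ell_jt)\le f(t)+C|\ell_j-1|f_\sharp(t)$. Moreover, $f_\sharp(t_K)$ is integrable, and $\int k_j(u,v)|\ell_j(u,v)-1|\,du\to0$ uniformly in $v$. Integration against $h_j(u)^{-n}\,du$ gives the claim.
\end{proof}

For the rest of the paper, $n$ and $p$ are as in Theorem \ref{thm_ex}. Recall from \cite{Lud} that $\Omega_p$ is a valuation on $\Ko$. Up to a weight that is bounded above and below by positive constants, $\Omega_p(K)$ is the integral of $H_K^{-\sigma}$ over $\partial K$. Here $H_K$ is the generalized Gauss curvature and $\sigma=-p/(n+p)\ge1/(n-3)$.

\begin{lemma}\label{lem_flat}
If $\partial K$ contains a convex set of dimension $n-2$, then $\Omega_p(K)=\infty$.
\end{lemma}

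\begin{proof}
In suitable affine coordinates, part of $\partial K$ is the graph of a Lipschitz convex function $w(x,y)\ge0$, defined for $x\in\R^{n-2}$, $|x|\le2$, $|y|\le1$, with $w(x,0)=0$. On $\{|x|\le1,\ 0<y<\delta\}$, convexity gives $\nabla_xw=O(\delta)$. So the integral of $H_K$ over this piece is $O(\delta^{n-2})$, while its area is comparable to $\delta$. By Jensen's inequality, the integral of $H_K^{-\sigma}$ over it is at least $c\delta^{1-\sigma(n-3)}\ge c$. As $\delta$ is arbitrarily small, $H_K^{-\sigma}$ is not integrable.
\end{proof}

Let $P\in\Ko$ be a polytope with $m>10n^2$ vertices $v_1,\dots,v_m$, any two of which are joined by an edge, and whose $nm$ coordinates are algebraically independent over $\mathbb Q$. Since $n\ge4$, a small perturbation of a translated cyclic polytope will do.

\begin{lemma}\label{lem_gen}
Let $T\in\GL(n)$ be different from the identity. Then at most $5n^2$ vertices of $TP$ lie on edges of $P$, and $P$ and $TP$ have at most $n$ common vertices.
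\end{lemma}

\begin{proof}
Suppose that $Tv_i\in[v_{j(i)},v_{l(i)}]$ for all $i\in\mathcal I$. Join $i$ to $j(i)$ and $l(i)$ whenever these are other elements of $\mathcal I$. Every subgraph has average degree at most four, so there is an independent set $\mathcal J$ with $|\mathcal J|\ge|\mathcal I|/5$.

For $i\in\mathcal J$, the point $v_i$ satisfies a nontrivial polynomial equation over the field generated by the entries of $T$ and the coordinates of the $v_j$, $j\notin\mathcal J$. This is clear if $i\notin\{j(i),l(i)\}$. If, say, $i=j(i)$ and $l=l(i)$, the equation says that $Tx-v_l$ is parallel to $x-v_l$. This holds for all $x$ only if $T$ fixes $v_l$ and is scalar, that is, only for the identity. Comparing transcendence degrees gives $nm\le n^2+nm-|\mathcal J|$, which proves the first claim.

If $T$ maps $n+1$ vertices to vertices, the two ordered tuples satisfy the same linear relation. The coefficients of that relation are $n\times n$ determinants, and different sets of $n$ vertices give different irreducible polynomials. By algebraic independence the tuples coincide, so $T$ is the identity.
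\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ex}]
The orbit $\mathcal O=\GL(n)P$ is closed in $\Ko$. Define $\Psi=0$ on $\mathcal O$ and $\Psi=\Omega_p$ elsewhere. Then $\Psi$ is lower semicontinuous, homogeneous and $\SL(n)$ invariant, and $\Omega_p=\infty$ on $\mathcal O$. By the uniqueness in Theorem \ref{thm_main}, $\Psi$ is not of the form $c+\Omega_f$.

It remains to check the valuation property. Let $U=K\cup L$ be convex and $I=K\cap L$. We may assume that neither of $K,L$ contains the other. If $\Omega_p$ is finite on both members of one of the pairs $\{K,L\}$ and $\{U,I\}$, then it is finite on all four bodies, and the identity holds. Otherwise both sides are infinite, provided that the following three cases are impossible.

\emph{Case 1: one of the pairs is $\{M,P'\}$, with $P'\in\mathcal O$ and $\Omega_p(M)<\infty$.} The radial projection of $\partial M\cap\partial P'=\partial K\cap\partial L$ disconnects $\Sp$. Let $F$ be a facet of $P'$. If $M$ has no point beyond $F$, then $\partial M\cap F=M\cap F$ is convex. If it has one, then $F\subset M$, because $M\cup P'$ is convex, and $\partial M\cap F$ is a union of faces of $F$. Thus $\partial M\cap\partial P'$ is a finite union of convex sets. One of them must have dimension at least $n-2$, contrary to Lemma \ref{lem_flat}.

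\emph{Case 2: $U,I\in\mathcal O$.} Let $m_1,m_2,m_0$ be the numbers of vertices of $U$ in $K\setminus L$, $L\setminus K$ and $I$, respectively. Then $m_1,m_2\ge1$. Every edge joining the first two groups meets $I$, and so contains a vertex of $I$ in its relative interior. Hence at least $m_1m_2+m_0\ge m-1$ vertices of $I$ lie on edges of $U$, contrary to Lemma \ref{lem_gen}.

\emph{Case 3: $K,L\in\mathcal O$.} Let $v,w$ be vertices of $K$ with $v\notin L$ and $w\in L$. Since $K$ and $U$ agree near $v$, the edge $[v,w]$ lies in an edge of $U$. So the point of $[v,w]\cap L$ nearest to $v$ is a vertex of $L$.

Fixing $v$ and varying $w$, we see from Lemma \ref{lem_gen} that at most $5n^2$ vertices of $K$ lie in $L$. Hence more than $5n^2$ do not. Fixing $w$ and varying $v$, we see that the nearest point must be $w$ itself for some $v$. Thus every vertex of $K$ that lies in $L$ is a vertex of $L$, and vice versa. Since $h_I=\min(h_K,h_L)$, each vertex of $I$ is a vertex of $K$ or of $L$, and hence of both. But $I$ has at least $n+1$ vertices, contrary to Lemma \ref{lem_gen}.
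\end{proof}

\end{document}
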